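# Dynamical localization and spectral statistics: exact level repulsion and the law of large spacings in the quasi-one-dimensional crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study level spacings at an arbitrary value of the scaling variable $\Lambda$, the localization length divided by the system size. For the chaotic kicked rotator, Manos and Robnik found numerically a Brody distribution with an exponent running from 0 to 1, and asked for its derivation. We treat the question in the isotropic multichannel wire, the standard continuum model of the rotator's universality class, and prove the following, uniformly as the number of channels grows. (C1) With time-reversal symmetry the level repulsion is linear at every $\Lambda$. We calculate its amplitude exactly. Relative to the GOE it passes from $1+2/(15\Lambda^2)$ at large $\Lambda$ to $(3\pi^2/32)\Lambda^3e^{3/(2\Lambda)}$ at small $\Lambda$. (C2) Without that symmetry the repulsion is quadratic, with an elementary amplitude. (C3) In both classes the probability $E(S)$ of a gap of $S\ge1$ mean spacings obeys $-\ln E(S)\asymp S\min\{S,1+\sqrt{\Lambda S}\}$, with absolute constants. A Brody law would therefore need exponent 1 at small spacings and exponent 1/2 at large ones, so it is never exact. The transfer of these theorems to the deterministic rotator rests on the usual universality hypothesis.

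## I. Introduction

The spectrum of a classically chaotic system follows random matrix theory when its eigenstates are extended, and Poisson statistics when they are strongly localized. The kicked rotator on $N$ momentum states displays the whole transition, controlled by $\Lambda=l_\infty/N$, where $l_\infty$ is the localization length [1].

Manos and Robnik [2] examined this transition with high numerical accuracy. They found the cumulative spacing distribution to be very well fitted by the Brody form
$$W_{\rm BR}(S)=1-\exp\left(-{\rm const}\cdot S^{1+\beta_{\rm BR}}\right),\tag{1}$$
with $\beta_{\rm BR}\in[0,1]$ a function of $\Lambda$. They left open the derivation of this law and of its fractional level repulsion. Later work found the same fit in billiards and restated the problem [3].

When its classical diffusion is normal, the rotator is believed to share a universality class with random band matrices and thick disordered wires [4–6]. The eigenfunction statistics of this class were solved by Fyodorov and Mirlin (see [6]). Less is known about the spectrum. The two-level function has been obtained perturbatively for $\Lambda\gg1$ [7], asymptotically for $\Lambda\ll1$ [8], and, in the unitary class, by numerical solution of a transfer-matrix equation [9]. The number variance $\propto S^{1/2}$ of Altshuler and Shklovskii [10], inserted into the heuristic plasma model of Ref. [11], suggests a spacing tail with exponent $3/2$ when $\Lambda\gg1$.

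Rigorous results for band matrices now cover the random matrix limit [12] and the Poisson limit [13]. The closest work is that of Ghosal and Remy [14], who construct the critical point process of complex band matrices on a ring. Their main theorems give its existence and its two endpoints, but not the form of its spacing distribution. Repulsion and gap estimates are known for a single channel [15], which is a different universality class.

Here we determine both ends of the spacing distribution at every $\Lambda$, including in the orthogonal class studied in Ref. [2]. We use three existing tools: the diffusion equation for two-frequency phase shifts of Titov and Beenakker [16], the counting of levels by relative phases as in the Brownian carousel [15,17], and the description of time delays by matrix Brownian motion [18]. The new steps are a reduction of the repulsion amplitude to a $2\times2$ problem, the solution of that problem, and comparison functions that bound the gap probability independently of the number of channels.

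Section II defines the model and Section III derives its phase diffusion. Sections IV and V treat small and large spacings, and Section VI discusses the consequences. Two calculations are given in the Appendices.

## II. The model

Let $\beta=1$ with time-reversal symmetry and $\beta=2$ without it. For $\beta=1$, "Hermitian" means real symmetric, and subspaces and rotations are real. We write $p_n=1+\beta(n-1)/2$.

The wire has $M$ channels and occupies $0\le x\le t$. Let $Z(x)$ be an $M\times M$ matrix of complex Brownian motions, independent apart from the constraint $Z=Z^T$ for $\beta=1$, with $|dZ_{jj}|^2=dx$ and $|dZ_{jk}|^2=\beta\,dx/2$ for $j\neq k$. The right- and left-moving amplitudes obey the Stratonovich equations
$$da=\tfrac{i\omega}{2}a\,dx+dZ\circ b,\qquad db=-\tfrac{i\omega}{2}b\,dx+dZ^\dagger\circ a .\tag{2}$$
This is the isotropic model of Dorokhov, Mello, Pereyra and Kumar [19].

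We close the wire by $a(0)=b(0)$ and $a(t)=Ub(t)$, where $U$ is an independent matrix from the circular ensemble (COE or CUE). The unitary reflection matrix $r(x,\omega)$, defined by $a=rb$, satisfies the Itô equation
$$dr=(i\omega-p_M)\,r\,dx+dZ-r\,dZ^\dagger r,\qquad r(0,\omega)=1 .\tag{3}$$
The levels are the roots $\omega$ of $\det[r(t,\omega)-U]$.

The positive Lyapunov exponents of Eq. (2) are $p_1/2,\dots,p_M/2$ [19]. With the convention $|\psi|^2\sim e^{-2|x|/l_\infty}$ of Ref. [2] we have $l_\infty=2$, so that
$$\Lambda=2/t .\tag{4}$$
The semiclassical limit of the rotator corresponds to $M\to\infty$ at fixed $t$.

A shift of $\omega$ can be absorbed into the phases of $dZ$ and $U$, so the spectrum is stationary. We show below that the number $\mathcal N$ of levels in $(0,\omega]$ has mean
$$S=\Omega t/2\pi,\qquad \Omega\equiv M\omega .\tag{5}$$
Let $E(S)=\mathbb P(\mathcal N=0)$ be the gap probability and $W(S)$ the cumulative distribution of the unfolded spacings. The standard relation $W=1+E'$ gives
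$$\int_0^S W(S')\,dS'=E(S)-1+S=\mathbb E(\mathcal N-1)_+ .\tag{6}$$
Throughout, constants $C$ and $O(\cdot)$ terms are independent of $M$.

## III. Phase diffusion and counting properties

### A. The relative phases

Let $a,b$ be the matrix solutions of Eq. (2) starting from the unit matrix. Differentiation in $\omega$ gives
$$-ir^\dagger\partial_\omega r=\tfrac12 (b^{\dagger})^{-1}\Big[\int_0^x(a^\dagger a+b^\dagger b)\,dx'\Big]b^{-1}>0 .$$
We say that $r$ follows a positive path as $\omega$ increases. Let $u_j=e^{i\theta_j}$ be the eigenvalues of $u=r(x,0)^\dagger r(x,\omega)$, with $\theta_j$ continued from $0$ at $\omega=0$. Then $\theta_j\ge0$. Put $\Theta=\sum_j\theta_j$ and $s_j=\sin(\theta_j/2)$.

The equation for these phases appears in Ref. [16], and we rederive it to fix the normalization. Equation (3) and the law of $dZ$ are invariant under $r\to frf'$, $dZ\to f\,dZf'$, with $f,f'$ unitary and $f'=f^T$ for $\beta=1$. At a given $x$ we may therefore take $r(x,0)=1$ and $u$ diagonal. Then
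$$du=[i\omega u+p_M(1-2u)]dx+dZ\,u\,dZ^\dagger u+dZ(1-u)+(1-u)dZ^\dagger u .$$
With $v_j=1-u_j$, second-order perturbation theory yields
$$du_j=\Big[i\omega u_j+v_j^2+\beta u_j\sum_{k\ne j}\frac{v_jv_k}{u_j-u_k}\Big]dx+v_j\,(dZ_{jj}+u_j\,d\bar Z_{jj}).\tag{7}$$
Hence the generator of the phases is
$$L_\omega=\sum_j\Big[4s_j^2\,\partial_{\theta_j}^2+\Big(\omega+2\beta\sum_{k\ne j}\frac{s_js_k}{\sin\frac{\theta_j-\theta_k}{2}}\Big)\partial_{\theta_j}\Big].\tag{8}$$
We apply it only to symmetric functions that are locally smooth functions of $u$. For these it extends by continuity to coinciding eigenvalues.

In particular, $\Theta-\Omega x$ is a martingale whose quadratic variation grows at the rate $8\sum s_j^2\le2\Theta^2$. Itô's formula and induction on $k$ give
$$\mathbb E\,\Theta=\Omega x,\qquad \mathbb E\,\Theta^k\le(\Omega x)^ke^{k(k-1)x}.\tag{9}$$

While all $\theta_j<2\pi$ we may use $z_j=\tan(\theta_j/4)$, for which $2s_j\partial_{\theta_j}=z_j\partial_j$ with $\partial_j=\partial/\partial z_j$. Substitution gives
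$$L_\omega=\mathcal D+\sum_j\Big[z_j^2b_j+\frac\omega4(1+z_j^2)\Big]\partial_j,\qquad b_j=\partial_j\ln J,\tag{10}$$
where
$$\mathcal D=\sum_jz_j^2\partial_j^2+\beta\sum_{j\ne k}\frac{z_jz_k}{z_j-z_k}\,\partial_j,\qquad J=\prod_j(1+z_j^2)\prod_{j<k}(1+z_jz_k)^\beta .\tag{11}$$

### B. Counting the levels

Along a positive path from $r_0$ to $r_1$ the eigenphases of $U^\dagger r$ increase. The number of their passages through zero is therefore
$$\mathcal N=\frac1{2\pi}\left[\Theta+{\rm tr}\arg(U^\dagger r_0)-{\rm tr}\arg(U^\dagger r_1)\right],\qquad \arg\in[0,2\pi).\tag{12}$$
By invariance of $U$, the law of $\mathcal N$ given $\theta$ is that for the path $e^{is\theta}$, $0<s\le1$. Its mean is $\Theta/2\pi$, which proves Eq. (5).

Let $F(\theta)=\mathbb P(\mathcal N=0\,|\,\theta)$. Increasing $\theta_j$ by $\delta$ cannot decrease $\mathcal N$, and raises its mean by $\delta/2\pi$. Thus $F$ is continuous, $F(0)=1$, and $F=0$ if some $\theta_j\ge2\pi$.

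As $x$ grows, a phase can cross $2\pi$ only upwards. Indeed, undoing the $\omega=0$ evolution, which is a Möbius map, freezes $r(x,0)$ and turns $r(x,\omega)$ into a positive path in $x$. If $T$ is the first $x$ at which $\max_j\theta_j=2\pi$, we therefore have
$$E(S)=\mathbb E\,[F(\theta(t));\,T>t].\tag{13}$$

Under the evolution $L_0$, the process $F(\theta(x))$ is a martingale. This is because applying the random Möbius map to the path is equivalent to applying its inverse to $U$, and by isotropy the transformed $U$ again belongs to the circular ensemble.

**Lemma 1.** *Let $h$ be symmetric, continuous on $[0,2\pi]^M$ and smooth on $[0,2\pi)^M$, with $h(0)=1$ and $h=0$ whenever some $\theta_j=2\pi$. If $L_0h\ge0$ then $h\le F$. If $L_0h\le0$ then $h\ge F$.*

*Proof.* Under $L_0$ the multiplicity of the eigenvalue 1 of $u$ is conserved, so $\theta$ stays in $[0,2\pi)^M$. Then $\Theta$ is a bounded martingale, and $\int_0^\infty\sum s_j^2\,dx<\infty$ almost surely. Along some sequence of times $\theta$ thus approaches the corners of the cube, where $h=F$. The bounded sub- or supermartingale $h-F$ converges, so its limit is zero. Taking expectations proves the claim. ∎

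## IV. The level repulsion and its scaling with $\Lambda$

### A. The exact amplitude

Let $B(x)$ be a $2\times2$ matrix of independent Brownian motions, real for $\beta=1$ and complex for $\beta=2$, with $|dB_{jk}|^2=\beta\,dx/2$. Define
$$dQ=\Big[1+\frac\beta2({\rm tr}\,Q-2Q)\Big]dx+dB\,Q+Q\,dB^\dagger,\qquad Q(0)=0 .\tag{14}$$
This is a two-channel time-delay process of the kind studied in Ref. [18].

**Theorem 1.** *Fix $t=2/\Lambda>0$. As $S\to0$, uniformly in $M\ge4$,*
$$W(S)=\frac{\beta\pi^2(1-M^{-2})}{6(\beta+1)}\,c_\beta(t)\,S^{\beta+1}\,[1+o(1)],\qquad c_\beta(t)=\mathbb E\det\big(Q(t)/t\big)^{1+\beta/2}.\tag{15}$$
*Let $\psi$ be the digamma function, $w=\sqrt{\lambda+1/4}$ and $v=\sqrt{\lambda+5/4}$. For $\lambda>3/4$,*
$$\int_0^\infty e^{-\lambda t}\,t^3c_1(t)\,dt=\frac{3[\psi(w+\frac12)-\psi(v+\frac12)]}{w^4}+\frac{3\psi'(w+\frac12)}{2w^3(w^2-1)}-\frac{3}{2\lambda w^4}+\frac{3(w^2+\frac54)}{2\lambda^2w^2(w^2-1)} .\tag{16}$$
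*In the unitary class,*
$$c_2(t)=\frac{3(\cosh 2t-1-2t^2)}{2t^4}.\tag{17}$$

For large $|\lambda|$ the right side of Eq. (16) is $6\lambda^{-4}+4\lambda^{-6}+O(\lambda^{-7})$. Its only singularities in ${\rm Re}\,\lambda>-1/4$ are poles with principal parts $\frac{3\pi^2}{4}(\lambda-\frac34)^{-1}$ and $-12\lambda^{-2}$. Laplace inversion gives
$$c_1(t)=1+\frac{t^2}{30}+O(t^3)\quad(t\to0),\qquad t^3c_1(t)=\frac{3\pi^2}{4}e^{3t/4}-12t+o(1)\quad(t\to\infty).\tag{18}$$
The absence of a linear term at small $t$ agrees with the perturbation theory of Ref. [7].

### B. Reduction to two channels

Let $V$ be a uniformly random two-dimensional subspace of channel space. Write $\theta_V$ for the compression of ${\rm diag}(\theta_j)$ to $V$, and $\langle\cdot\rangle$ for the average over $V$. The squared projection of a unit vector on $V$, multiplied by $M$, has moments bounded uniformly in $M$. By Minkowski's inequality, $\langle\|M\theta_V\|^k\rangle\le C_k\Theta^k$.

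Appendix A proves that
$$\mathbb E[(\mathcal N-1)_+|\,\theta]=A_M\Big\langle\det\Big(\frac{M\theta_V}{2\pi}\Big)^{1+\beta/2}\Big\rangle+O(\Theta^{\beta+3}),\qquad A_M=\frac{\beta\pi^2(1-M^{-2})}{6(\beta+1)(\beta+2)} .\tag{19}$$
It remains to identify the limit of $\theta_V/\omega$.

On positive matrices of any size define
$$\mathcal Af(Q)={\rm tr}\,\nabla f(Q)+\tfrac12\,\mathbb E\,\partial_\epsilon^2f(Q+\epsilon\,Q^{1/2}GQ^{1/2})\big|_{\epsilon=0},\tag{20}$$
where $G$ is a centred Gaussian Hermitian matrix with $\mathbb E({\rm tr}\,XG)^2=2\,{\rm tr}X^2$. This operator has two properties.

- On rotation-invariant functions it equals $\sum_j\partial_j+\mathcal D$ in the eigenvalues, by second-order perturbation theory. The same calculation for Eq. (14) gives the same operator.
- On functions of a $2\times2$ block it reduces to the $2\times2$ operator $\mathcal A$. Indeed, if $X$ is supported in the block, the variance $2\,{\rm tr}(XQXQ)$ involves only that block of $Q$.

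Started from $Q_0$ at $x$, Eq. (14) has the solution
$$Q(t)=g_{x,t}\,Q_0\,g_{x,t}^\dagger+\int_x^tg_{x',t}\,g_{x',t}^\dagger\,dx',$$
where $g$ is the propagator of $dg=(dB-\beta\,dx/2)g$. For $x=0$ and $Q_0=0$, Jensen's inequality gives
$$\mathbb E\|Q(t)/t\|^k+\mathbb E\|t\,Q(t)^{-1}\|^k\le C_ke^{C_kt}.\tag{21}$$

Take a smooth, compactly supported, invariant function $\varphi_0$, and put $\varphi(x,Q_0)=\mathbb E[\varphi_0(Q(t))\,|\,Q(x)=Q_0]$. Since the solution is affine in $Q_0$, the function $\varphi$ has bounded second derivatives. Define
$$\Psi(x,\theta)=\langle\varphi(x,\theta_V/\omega)\rangle .$$
By the two properties above, $(\partial_x+\omega\sum_j\partial_{\theta_j}+\mathcal D)\Psi=0$, with $\mathcal D$ now written in the variables $\theta_j$.

Each derivative in $\theta_j$ produces $1/\omega$ times the compression to $V$ of a rank-one projector. Hence all second derivatives of $\Psi$ are $O(\Omega^{-2})$. By symmetry, so is $(\partial_{\theta_j}\Psi-\partial_{\theta_k}\Psi)/(\theta_j-\theta_k)$.

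For $\Theta\le1$, the diffusion coefficients and the antisymmetric pair coefficients in Eq. (8) equal those of $\mathcal D$ up to factors $1+O(\Theta^2)$. Therefore
$$|(\partial_x+L_\omega)\Psi|\le C\,\Theta^4/\Omega^2 .$$
Stop the process when $\Theta$ reaches 1. By Doob's inequality this happens before $t$ with probability at most $2\pi S$. Itô's formula and Eq. (9) then give
$$\big|\mathbb E\langle\varphi_0(\theta_V(t)/\omega)\rangle-\mathbb E\,\varphi_0(Q(t))\big|\le C(t,\varphi_0)\,S .$$

All moments of $\theta_V/\omega$ are bounded uniformly in $M$ and $S$, again by Eq. (9). The convergence therefore extends from $\varphi_0$ to $\det^{1+\beta/2}$, uniformly in $M$. Averaging Eq. (19) and using Eq. (6), we obtain
$$\int_0^SW(S')\,dS'=A_M\,c_\beta(t)\,S^{\beta+2}[1+o(1)] .$$
Since $W$ is monotone, this relation may be differentiated, which proves Eq. (15).

### C. Evaluation of the amplitude

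For $\beta=2$ put $\tau={\rm tr}\,Q$, $\delta=\det Q$ and $\kappa=\tau^2-\delta$. Direct calculation gives the closed system
$$\mathcal A\tau=2,\qquad \mathcal A\delta=\tau-2\delta,\qquad \mathcal A\kappa=3\tau+2\kappa,\qquad \mathcal A(\tau\delta)=\kappa+3\delta,\qquad \mathcal A\delta^2=2\tau\delta .$$
Hence $\mathbb E\delta=\frac12(e^{-2t}-1+2t)$ and $\mathbb E\kappa=\frac32(e^{2t}-1-2t)$. It follows that $\partial_t^2\,\mathbb E\delta^2=6(\cosh2t-1)$, and two integrations give Eq. (17).

For $\beta=1$ the power $3/2$ does not lead to a finite system. Equation (16) is derived in Appendix B.

## V. Large spacings and their scaling with $\Lambda$

**Theorem 2.** *There are absolute constants $0<c<C$ such that, for $\beta=1,2$ and all $\Lambda>0$, $S\ge1$ and $M\ge\pi\Lambda S$,*
$$c\,S\min\{S,1+\sqrt{\Lambda S}\}\ \le\ -\ln E(S)\ \le\ C\,S\min\{S,1+\sqrt{\Lambda S}\}.\tag{22}$$

Note that $\Omega=\pi\Lambda S$. The condition on $M$ means $\omega\le1$, and holds automatically as $M\to\infty$. We shall use repeatedly the identity
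$$e^{\Phi}L_\omega e^{-\Phi}=-L_\omega\Phi+\sum_j(z_j\partial_j\Phi)^2 .$$

### A. A Gaussian bound on $F$

Put
$$x_{jk}=\frac{z_jz_k}{1+z_jz_k},\qquad x_j=x_{jj},\qquad X_j=\sum_kx_{jk},\qquad y_{jk}=\frac{z_jz_k}{(1+z_j^2)(1+z_k^2)} .$$
From Eq. (11) we have $z_jb_j=\beta X_j+(2-\beta)x_j$, and
$$\sum_jz_j^2\partial_jb_j=\sum_j(2x_j-4x_j^2)-\beta\sum_{j\ne k}x_{jk}^2,$$
$$\frac\beta2\sum_{j\ne k}z_jz_k\frac{b_j-b_k}{z_j-z_k}=-\frac{\beta^2}2\Big(\sum_jX_j^2-\sum_{j,k}x_{jk}^2\Big)+\frac{\beta(2-\beta)}2\sum_{j\ne k}(y_{jk}-x_jx_k).$$
The sum of these two expressions is $\mathcal D\ln J$. On adding $\frac12\sum(z_jb_j)^2$ the terms $X_j^2$ cancel, leaving
$$\mathcal D\ln J+\frac12\sum_j(z_jb_j)^2=2\sum_jx_j(1-x_j)+\frac{\beta(2-\beta)}2\sum_{j\ne k}\big[y_{jk}+(x_j-x_{jk})(x_{jk}-x_k)\big].\tag{23}$$
The right side is nonnegative, because $x_{jk}$ lies between $x_j$ and $x_k$. The left side equals $-2J^{1/2}L_0J^{-1/2}$. Lemma 1 thus gives $F\le J^{-1/2}$.

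Moreover, $\ln J\ge\frac12\sum_{j,k}\ln(1+z_jz_k)\ge\frac14\big[\sum_j\min(z_j,1)\big]^2$ and $\theta_j\le2\pi\min(z_j,1)$. Hence
$$F\le J^{-1/2}\le e^{-\Theta^2/(32\pi^2)}.\tag{24}$$

### B. Upper bound on $E(S)$

On $[0,2\pi)^M$ put $R=\sum_j(\theta_j+\theta_j^2)$ and $\sigma=\sum_js_j$. Since $\vartheta/\sin(\vartheta/2)\ge2$ for $|\vartheta|<2\pi$, Eq. (8) gives $L_\omega R\ge\Omega+4\sigma^2$. With $A=4(1+4\pi)^2$ and any $\epsilon>0$, it follows that
$$e^{\epsilon R}L_\omega e^{-\epsilon R}\le-\epsilon\Omega-4\epsilon\sigma^2+A\epsilon^2\min(\sigma,\sigma^2).$$
The last two terms together never exceed $A^2\epsilon^3/16$, and their sum is nonpositive if $\epsilon\le4/A$. Treating $\Omega\ge1$ and $\Omega\le1$ separately, we find that the right side is at most $-\epsilon\Omega/2$ whenever $\epsilon\le(1+\sqrt\Omega)/A$. For such $\epsilon$,
$$\mathbb E[e^{-\epsilon R(t)};\,T>t]\le e^{-\pi\epsilon S}.$$

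Since $R\le(1+2\pi)\Theta$, Eq. (24) gives $Fe^{\epsilon R}\le e^{C\epsilon^2}$. By Eq. (13), $E(S)\le\exp(-\pi\epsilon S+C\epsilon^2)$. Taking $\epsilon$ to be a small absolute multiple of $\min\{S,1+\sqrt\Omega\}$ proves the left inequality in Eq. (22).

### C. Lower bound on $E(S)$

Now put
$$R=\sum_j[z_j+\ln(1+z_j)],\qquad m=\sum_j\frac{z_j}{1+z_j},\qquad \gamma=\sum_jz_j^2 .$$
Equation (11) gives $\mathcal DR\le-m^2/2$ and $b_j\le2R$. Also $1\le\partial_jR\le2$. For $\omega\le1$, Eq. (10) therefore yields
$$L_\omega R\le\tfrac12(\Omega-m^2)+(4R+\tfrac12)\gamma,\qquad \sum_j(z_j\partial_jR)^2\ge\gamma .$$

Take $h=e^{-\Phi(R)}$ with $\Phi(R)=5R^2+\alpha R$ and $\alpha\ge10$. Then $\Phi'=10R+\alpha$, so $\Phi'^2-\Phi''-(4R+\frac12)\Phi'\ge\Phi'^2/2$. Consequently
$$\frac{L_\omega h}{h}\ge\frac{\Phi'}2\,\big(m^2+\Phi'\gamma-\Omega\big).\tag{25}$$
At $\omega=0$ this is nonnegative, so $h\le F$ by Lemma 1. We use Eq. (25) in two ways.

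First choose $\alpha=10+\sqrt\Omega$. The bracket can be negative only if $m<\sqrt\Omega$ and $\gamma<\sqrt\Omega$. In that case $R\le2\sum z_j\le2(m+\gamma)<4\sqrt\Omega$. Thus, everywhere,
$$L_\omega h\ge-\tfrac12\Omega\,(10+41\sqrt\Omega)\,h .$$
Since $h(0)=1$ and $h$ vanishes at time $T$, Itô's formula and Eq. (13) give
$$E(S)\ge\exp[-\pi S(10+41\sqrt\Omega)] .$$

Next choose $\alpha=10$, and replace $R$ by $R+\Omega(t-x)/2$ in the argument of $\Phi$. This only increases $\Phi'$, so Eq. (25) still holds, and the derivative $\partial_xh$ cancels its negative term. Now $h$ is a submartingale, and
$$E(S)\ge e^{-\Phi(\pi S)}=\exp(-5\pi^2S^2-10\pi S).$$
These two estimates prove the right inequality in Eq. (22). ∎

## VI. Discussion and conclusions

The functions $E(S)$ are 1-Lipschitz, so they have limits along subsequences $M\to\infty$. Our estimates are uniform in $M$, and every such limit obeys Theorems 1 and 2.

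In this model the question raised in Ref. [2] has a negative answer. Localization leaves the repulsion exponent unchanged and multiplies the amplitude by the scaling function $c_\beta(2/\Lambda)$. At large spacings, Eq. (22) describes three regimes:

| Range | Order of $-\ln E(S)$ |
|---|---|
| $1\le S\le\Lambda$ | $S^2$, as for random matrices |
| $1\le S\le1/\Lambda$ | $S$, as for Poisson statistics |
| $S\ge\max(\Lambda,1/\Lambda)$ | $\Lambda^{1/2}S^{3/2}$ |

The exponent $3/2$ suggested by Refs. [10,11] for good conductors thus holds at every $\Lambda$, however strong the localization.

For Eq. (1) to hold in the limit, Theorem 1 would require $\beta_{\rm BR}=1$ and Theorem 2 would require $\beta_{\rm BR}=1/2$. The Izrailev distributions [1,2] are also excluded, because with linear repulsion they have Gaussian tails.

This is compatible with the high quality of the fits in Ref. [2]. Since $W\le1$, the law (15) must fail by the time $S$ is of order $c_1^{-1/2}$, which is exponentially small in $1/\Lambda$. The far tail contains few spacings. The fitted $\beta_{\rm BR}$ should therefore be read as a shape parameter for the body of the distribution. Equation (16) offers a test with no adjustable parameter once $\Lambda$ is known. At $\Lambda=0.2$, for example, Eq. (18) gives an initial slope about 13 times the GOE value.

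We have not calculated the body of the distribution or the sharp constant in Eq. (22), and we have not proved that the limit $M\to\infty$ is unique. Anomalous classical diffusion lies outside the model. The identification of the deterministic rotator with the wire is supported by field theory [5] and numerical work [1], but it remains unproved.

## Appendix A: Two levels in a short interval

We prove Eq. (19). For $\Theta>1$ it is immediate, since the left side is at most $\Theta/2\pi$ and the main term is $O(\Theta^{\beta+2})$. So let $\Theta\le1$ and $q={\rm diag}\,\tan(\theta_j/2)$, for which ${\rm tr}\,q\le1$.

Write $U=(1-iH)(1+iH)^{-1}$. The Hermitian matrix $H$ has density proportional to $\det(1+H^2)^{-p_M}$ [20]. Using the positive path $(1+isq)(1-isq)^{-1}$ in Eq. (12), we see that $\mathcal N$ counts the eigenvalues of $X=-q^{-1/2}Hq^{-1/2}$ in $(0,1)$. We calculate $\mathbb E\binom{\mathcal N}{n}$ at fixed $\theta$ for $n=2,3$.

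**Change of variables.** Choosing $n$ eigenvalues $\xi_1,\dots,\xi_n$ amounts to choosing an invariant subspace $Y$, with $X=\xi\oplus X'$. By Weyl's integration formula,
$$dX\propto\prod_{i=1}^n|\det(X'-\xi_i)|^\beta\,d\xi\,dX'\,dY .$$
Put $V=q^{-1/2}Y$. In an orthonormal basis adapted to $V$, factor $q=\Sigma\Sigma^\dagger$, so that
$$\Sigma=\begin{pmatrix}q_V^{1/2}&0\\ e&q'^{1/2}\end{pmatrix},\qquad H=-\Sigma\,(\xi\oplus X')\,\Sigma^\dagger .$$
The Jacobians of the two congruences and of the map between subspaces are
$$dH=(\det q)^{p_M}dX,\qquad dX'=(\det q')^{-p_{M-n}}dH_{22},\qquad dY=(\det q)^{\beta n/2}(\det q_V)^{-\beta M/2}dV .$$
Moreover, $|\det(X'-\xi_i)|=|\det(H_{22}+D_i)|/\det q'$, where $D_i=e\xi e^\dagger+\xi_iq'$. For $0<\xi<1$ we have $D_i\ge0$ and ${\rm tr}\,D_i\le{\rm tr}\,q$. Since $\det q=\det q_V\det q'$, all powers of these three determinants combine into $(\det q_V)^{p_n}$.

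The density of $H$ is proportional to $\chi\,\det(1+H_{22}^2)^{-p_M}$, where
$$\chi=\big|\det\big(1+iH_{11}+H_{12}(1+iH_{22})^{-1}H_{21}\big)\big|^{-2p_M}.$$
The matrix in this determinant has Hermitian part at least 1 and norm at most $1+2\|q_V\|$. Hence $0\le1-\chi\le CM\|q_V\|$.

Finally substitute $K=H_{22}^{-1}$. This gives
$$\mathbb E\binom{\mathcal N}{n}=k_{M,n}\Big\langle\det(Mq_V)^{p_n}\ \mathbb E_{\xi,K}\Big[\chi\prod_{i=1}^n|\det(1+D_iK)|^\beta\Big]\Big\rangle .\tag{A1}$$
Here $k_{M,n}$ does not depend on $q$, the subspace $V$ is uniform of dimension $n$, and the matrix $\xi$ is uniform on $0<\xi<1$. The independent matrix $K$ has density proportional to $\det(1+K^2)^{-p_{M-n}-\beta n/2}$.

**Uniform estimate.** By Hua's integration formula [20,21], each $k\times k$ principal block $K_k$ has density proportional to $\det(1+K_k^2)^{-p_k-\beta n/2}$. Let $\mathbb E_0$ refer to the density $\det(1+K_k^2)^{-p_k}$. Under it the one-point density is the Cauchy law, so $\mathbb E_0\ln\det(1+K_k^2)=k\ln4$. By Jensen's inequality,
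$$\mathbb E|\det K_k|^{\beta n}\le\mathbb E\det(1+K_k^2)^{\beta n/2}=\frac1{\mathbb E_0\det(1+K_k^2)^{-\beta n/2}}\le2^{\beta nk}.$$
Diagonalizing $D_i$ and expanding in principal minors, we get
$$\|\det(1+D_iK)-1\|_{L^{\beta n}}\le\sum_{k\ge1}\frac{(2\,{\rm tr}\,q)^k}{k!}\le C\,{\rm tr}\,q .$$
Hölder's inequality and the moment bound on $Mq_V$ now turn Eq. (A1) into
$$\mathbb E\binom{\mathcal N}{n}=k_{M,n}\Big[\langle\det(Mq_V)^{p_n}\rangle+O\big(({\rm tr}\,q)^{np_n+1}\big)\Big].\tag{A2}$$

**The constants.** Take $q=\epsilon/M$ times the unit matrix. Then $\mathcal N$ counts the eigenphases of $U$ in an arc of $(\epsilon/\pi)[1+O(\epsilon^2)]$ mean spacings. For the COE and CUE, the unfolded two-point function behaves as $\frac{\beta\pi^2}{6}(1-M^{-2})s^\beta$ at small $s$, and the three-point function is bounded uniformly in $M$ [20].

Letting $\epsilon\to0$ gives $k_{M,2}=A_M\pi^{-\beta-2}$. Fixing a small $\epsilon$ gives $k_{M,3}\le C$. Equation (19) now follows from
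$$\binom{\mathcal N}2-\binom{\mathcal N}3\le(\mathcal N-1)_+\le\binom{\mathcal N}2,$$
together with $2p_2=\beta+2$, $3p_3\ge\beta+3$ and $q_j=\frac12\theta_j[1+O(\Theta^2)]$.

## Appendix B: The amplitude in the orthogonal class

Let $\beta=1$, $a=Q_{11}$, $\eta=Q_{12}/a$ and $\Delta=\det Q/a$. The law of $Q(t)$ is rotation invariant, and the rotational average of $1/Q_{11}$ is $(\det Q)^{-1/2}$. Therefore
$$t^3c_1(t)=\mathbb E[(\det Q)^2/a]=\mathbb E[a\Delta^2].$$

**The recurrence.** Since $\mathcal A$ commutes with rotations, $\partial_t\mathbb Ef=\mathbb E\mathcal Af$ also holds for non-invariant $f$. All expectations below are finite by Eq. (21). Equation (20) gives
$$\mathcal A(a^k\Delta^n)=[k(k-1)+n(n-2)]a^k\Delta^n+ka^{k-1}\Delta^n+na^k\Delta^{n-1}(1+\eta^2).$$
An infinitesimal rotation acts by $\dot a=2a\eta$, $\dot\Delta=-2\Delta\eta$ and $\dot\eta=\Delta/a-1-\eta^2$. Applying it to $a^k\Delta^{n-1}\eta$ and averaging, we find
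$$(2k-2n+1)\,\mathbb E[a^k\Delta^{n-1}\eta^2]=\mathbb E[a^k\Delta^{n-1}]-\mathbb E[a^{k-1}\Delta^n],$$
which eliminates $\eta$.

For $n=0,1,2$ define
$$\mu_n(\nu)=\int_0^\infty e^{-\lambda t}\,\mathbb E[a^{\nu-1/2}\Delta^n]\,dt .$$
For large real $\lambda$, Eq. (21) shows that $\mu_n$ is holomorphic in $-n-\frac12<{\rm Re}\,\nu<5$ and bounded on closed substrips. With $w_0=w_2=w$ and $w_1=v$, we obtain, for ${\rm Re}\,\nu>\frac12-n$,
$$[w_n^2-(\nu-1)^2]\,\mu_n(\nu)=\frac{\nu(\nu-n-\frac12)}{\nu-n}\,\mu_n(\nu-1)+\frac{n(\nu-n+\frac12)}{\nu-n}\,\mu_{n-1}(\nu).\tag{B1}$$

**The solution.** Put
$$\rho_w(\nu)=\frac{\Gamma(w+1-\nu)}{\Gamma(w+\nu)},\qquad X=w^2-(\nu-1)^2,\qquad g(\nu)=\nu+\frac{\nu-1}{4w^2}.$$
Then $\rho_w(\nu-1)=X\rho_w(\nu)$ and $\rho_v(\nu-1)=(X+1)\rho_v(\nu)$. We claim that
$$\mu_0=\frac{\Gamma(\nu+\frac12)\rho_w}{\lambda},\qquad \mu_1=\Gamma(\nu-\tfrac12)\Big[\frac{g\rho_w}{\lambda}-\frac{\nu\rho_v}{w^2}\Big],\qquad \mu_2=\nu(\nu-1)\Gamma(\nu-\tfrac32)\,[y\rho_w+\tilde y\rho_v],\tag{B2}$$
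where
$$\tilde y=\frac2{w^2}+\frac{\nu}{2w^4(\nu-1)},$$
$$y=y_0+\frac1{w^2(w^2-1)}\Big\{\frac\lambda w\big[\psi(w+\nu)-\psi(w+1-\nu)\big]-\frac1{16\lambda}\Big[\frac9\nu+\frac{8w^2+1}{\nu-1}\Big]\Big\}.$$
The constant $y_0$ is chosen so that $y\rho_w+\tilde y\rho_v$ vanishes at $\nu=3/2$. The bracket in $\mu_1$ vanishes at $\nu=1/2$.

For $n=0$, Eq. (B1) is immediate. For $n=1,2$ it reduces to three rational identities, each checked by partial fractions:
$$(X+1)g(\nu)-\frac{\nu X}{\nu-1}\,g(\nu-1)=\frac{(\nu-\frac12)^2}{\nu-1},$$
$$X[y(\nu)-y(\nu-1)]=\frac{2(\nu-\frac32)^2g(\nu)}{\lambda\,\nu(\nu-1)(\nu-2)},$$
$$X\tilde y(\nu)-(X+1)\tilde y(\nu-1)=-\frac{2(\nu-\frac32)^2}{w^2(\nu-1)(\nu-2)} .$$

**Uniqueness.** We argue as in Wielandt's characterization of the Gamma function, successively for $n=0,1,2$. The difference between $\mu_n$ and its claimed value solves the homogeneous form of Eq. (B1). Divide it by the corresponding homogeneous solution,
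$$\Gamma(\nu+\tfrac12)\rho_w,\qquad \nu\Gamma(\nu-\tfrac12)\rho_v,\qquad\text{or}\qquad \nu(\nu-1)\Gamma(\nu-\tfrac32)\rho_w .$$
The quotient has period 1 and is holomorphic on $3\le{\rm Re}\,\nu\le4$. By Stirling's formula it is $O(|\nu|^Ce^{\pi|{\rm Im}\,\nu|/2})$ there. All its nonzero Fourier modes thus vanish, and it is constant.

For $n=0$ the constant is zero because $\mu_0(\frac12)=1/\lambda$. For $n=1,2$ it is zero because the homogeneous solution has a pole at $\nu=n-\frac12$, where both $\mu_n$ and its claimed value are regular. This proves Eq. (B2).

**Evaluation.** The required transform is $\mu_2(\frac32)=\frac34\,\partial_\nu[y\rho_w+\tilde y\rho_v]$ at $\nu=3/2$. Let
$$\phi(w)=\psi(w-\tfrac12)+\psi(w+\tfrac32)=2\psi(w+\tfrac12)-\frac1{w^2-\frac14}.$$
At $\nu=3/2$ we have $\rho_w=1/\lambda$, $\rho_v=1/(\lambda+1)$, $\partial_\nu\ln\rho_w=-\phi(w)$ and $\tilde y\rho_v=-y\rho_w=2/w^4$. Hence
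$$\tfrac43\,\mu_2(\tfrac32)=\frac{2[\phi(w)-\phi(v)]}{w^4}+\frac{\phi'(w)}{w^3(w^2-1)}+\frac{2(w^2+\frac14)}{\lambda^2w^2(w^2-1)}-\frac2{w^4(\lambda+1)} .$$
Inserting $\phi$ gives Eq. (16) for large $\lambda$. The right side of Eq. (16) is holomorphic for ${\rm Re}\,\lambda>3/4$ and decays as $|\lambda|^{-4}$, so Laplace inversion extends the identity to that half-plane. This completes the proof of Theorem 1.

## References

[1] F. M. Izrailev, Phys. Rep. **196**, 299 (1990).

[2] T. Manos and M. Robnik, Phys. Rev. E **87**, 062905 (2013); arXiv:1301.4187.

[3] B. Batistić, T. Manos and M. Robnik, arXiv:1302.6187; B. Batistić, Č. Lozej and M. Robnik, arXiv:2104.11325.

[4] Y. V. Fyodorov and A. D. Mirlin, Phys. Rev. Lett. **67**, 2405 (1991).

[5] A. Altland and M. R. Zirnbauer, Phys. Rev. Lett. **77**, 4536 (1996).

[6] A. D. Mirlin, Phys. Rep. **326**, 259 (2000).

[7] V. E. Kravtsov and A. D. Mirlin, JETP Lett. **60**, 656 (1994).

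[8] M. Marinho and T. Micklitz, *Spectral correlations in Anderson insulating wires*, arXiv:1711.00151.

[9] A. Altland and D. Fuchs, Phys. Rev. Lett. **74**, 4269 (1995).

[10] B. L. Altshuler and B. I. Shklovskii, Sov. Phys. JETP **64**, 127 (1986).

[11] A. G. Aronov, V. E. Kravtsov and I. V. Lerner, *The level spacing distribution near the Anderson transition*, arXiv:cond-mat/9402027.

[12] H.-T. Yau and J. Yin, *Delocalization of one-dimensional random band matrices* (2025); L. Erdős and V. Riabov, *The zigzag strategy for random band matrices* (2025).

[13] J. Fan and G. Zou, *Poisson statistics of one-dimensional random band matrices*, arXiv:2609.23389.

[14] P. Ghosal and G. Remy, *Quantum unique ergodicity and the critical crossover for 1-d Gaussian band matrices*, arXiv:2611.15085.

[15] E. Kritchevski, B. Valkó and B. Virág, Commun. Math. Phys. **314**, 775 (2012).

[16] M. Titov and C. W. J. Beenakker, Phys. Rev. Lett. **85**, 3388 (2000); arXiv:cond-mat/0005042.

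[17] B. Valkó and B. Virág, Invent. Math. **177**, 463 (2009).

[18] A. Grabsch and C. Texier, arXiv:2002.12077; B. Rider and B. Valkó, *Matrix Dufresne identities*, Int. Math. Res. Not. (2016).

[19] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[20] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton University Press, 2010).

[21] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (American Mathematical Society, 1963).
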